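\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\LARGE A short proof of convergence\\
of vertex-reinforced jump processes\\[1.5mm]
to random interlacements}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Merkl, Rolles, and Tarr\`es proved that, seen through a finite window, the
vertex-reinforced jump process on wired approximations of an infinite graph
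converges weakly to a random interlacement, provided the process on the
infinite graph is transient. We give a short proof, which needs no uniform
integrability and yields convergence in total variation.
\end{abstract}

\section{Introduction}

The vertex-reinforced jump process (VRJP) is a mixture of reversible Markov
jump processes. If it is transient, each process in the mixture has a random
interlacement. Merkl, Rolles, and Tarr\`es \cite{MRT} showed that the mixture
of these interlacements is the local limit of VRJP on large finite graphs
with wired boundary. The obstacle is that the random jump rates change with
the finite graph, so the known approximation results for a fixed network do
not apply.

The proof given here rests on one observation. In the coupling of \cite{MRT},
the probability of a path that avoids the wired vertex depends on the finite
graph only through a factor attached to the two endpoints of the path. Once
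these factors converge, everything else is monotone convergence in a fixed
environment. Sections~\ref{sec:vrjp} and~\ref{sec:ri} introduce the objects
of \cite{MRT}, and the theorem is stated in Section~\ref{sec:approx}.

\subsection{Vertex-reinforced jump processes}
\label{sec:vrjp}

Let $G=(V,E)$ be an infinite, connected, locally finite graph without loops,
and fix $o\in V$. Edges carry weights $C_{xy}=C_{yx}>0$, and $C_{xy}=0$ for
all other pairs. At time $s$, VRJP jumps from its position $x$ to $y$ at rate
$C_{xy}L_y(s)$, where $L_y(s)$ is one plus the time spent at $y$ so far. We
always use the \emph{exchangeable time scale} $t=\sum_x(L_x(s)^2-1)$. A jump
process is recorded as the sequence $\hat w=(w(k),l(k))_{k\in\N_0}$ of its
successive positions and holding times. Let $P_o$ be the law of VRJP on $G$
started at $o$.

\begin{assumption}
\label{ass}
$P_o$-almost surely, no vertex is visited infinitely often.
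\end{assumption}

For a positive function $f$ on the vertices of a weighted graph, we call the
Markov jump process with rates $\frac12C_{xy}f(y)/f(x)$ the
\emph{$f$-process}. Apart from textbook probability, our proofs use only the
following result on finite graphs.

\begin{fact}[Sabot and Tarr\`es {\cite[Theorem 2]{ST}}]
\label{fact}
For every finite connected weighted graph and every starting vertex, there is
a random positive function $f$ such that the law of VRJP in exchangeable time
scale is the law of the $f$-process from that vertex, averaged over $f$.
\end{fact}

\paragraph{Wired graphs.}
Let $V_n\uparrow V$ be finite connected sets containing $o$. The graph $G_n$
has vertex set $\tilde V_n=V_n\cup\{\delta\}$ and weights
$C^{(n)}_{xy}=C_{xy}$ and $C^{(n)}_{x\delta}=\sum_{z\notin V_n}C_{xz}$ for
$x,y\in V_n$. Its edges are the pairs of positive weight. Let $P^n_o$ be the
law of VRJP on $G_n$ started at $o$. The index $n=\infty$ refers to $G$
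itself: $G_\infty=G$, $V_\infty=V$, $C^{(\infty)}=C$, and $P_o^\infty=P_o$.

\paragraph{The random environment.}
For $n\le\infty$ and a finitely supported function $\lambda\ge0$ on the
vertices of $G_n$, put $\theta_x=\sqrt{1+\lambda_x}$ and
\begin{align}
\label{eq:Lambda}
\Lambda_n(\lambda)=\exp\Big(-\sum_{\{x,y\}}C^{(n)}_{xy}(\theta_x\theta_y-1)\Big)
\prod_x\frac1{\theta_x}.
\end{align}
The sum counts each edge of $G_n$ once, and the product runs over all its
vertices. Let $\rho_\infty$ be the law of the random potential
$\beta\in(0,\infty)^V$ of \cite{STZ,SZ}, which is specified by
$\int e^{-\sk{\lambda,\beta}}\,d\rho_\infty=\Lambda_\infty(\lambda)$. For
$n\in\N$, let $\F_n=\sigma(\beta_x:x\in V_n)$, and consider the linear system
\begin{align}
\label{eq:psi}
\psi_n(\delta)=1,\qquad
2\beta_x\psi_n(x)=\sum_{y\in\tilde V_n}C^{(n)}_{xy}\psi_n(y)\quad(x\in V_n).
\end{align}
When working on $G_n$, we define $\beta_\delta$ by the second equation with
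$x=\delta$. Set $h_n=\psi_n/\psi_n(o)$. The following proposition completes
the definition of the environment. Its statements appear in \cite{MRT}, where
$h_n(x)$ and $h_\infty(x)$ are written $\exp u^{(n)}_{o,x}$ and
$\exp u_{o,x}$. We prove it in Section~\ref{sec:env}.

\begin{proposition}[Random environment]
\label{prop}\mbox{}
\begin{enumerate}
\item[(a)] $\rho_\infty$-a.s., \eqref{eq:psi} has exactly one solution, and
this solution is positive. There is a unique probability measure $\rho_o$ on
$(0,\infty)^V$ with $d\rho_o=\psi_n(o)\,d\rho_\infty$ on $\F_n$ for all
$n\in\N$.
\item[(b)] $\rho_o$-a.s., for all $x\in V$, the limit
$h_\infty(x)=\lim_nh_n(x)$ exists in $(0,\infty)$, and
\begin{align}
\label{eq:h}
2\beta_xh_\infty(x)=\sum_{y\in V}C_{xy}h_\infty(y).
\end{align}
\item[(c)] For $n\le\infty$, let $Q^n_{x,\beta}$ be the law of the
$h_n$-process on $G_n$ started at $x$. Then
$P^n_o=\int Q^n_{o,\beta}\,\rho_o(d\beta)$.
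\end{enumerate}
\end{proposition}

By \eqref{eq:psi} and \eqref{eq:h}, the $h_n$-process leaves $x$ at total
rate $\beta_x$, for every $n\le\infty$. We call $\beta$ \emph{regular} if all
$\psi_n$ are well defined and positive, the conclusion of (b) holds, and the
$h_\infty$-process is transient. By the proposition and
Assumption~\ref{ass}, $\rho_o$-almost every $\beta$ is regular.

\subsection{Random interlacements}
\label{sec:ri}

Fix a regular $\beta$. The jump chain of the $h_\infty$-process is the random
walk with conductances $\frac12C_{xy}h_\infty(x)h_\infty(y)$. Take the random
interlacement of this transient network \cite{Sz,Te}, and give each visit to
a vertex $x$ an independent exponential holding time with parameter
$\beta_x$. The result is a Poisson point process of doubly infinite
trajectories, taken modulo shifts and carrying labels in $(0,\infty)$. Its
intensity is the product of a measure $\hat\nu_\beta$ and Lebesgue measure.

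The measure $\hat\nu_\beta$ is defined as follows. For a finite set
$K\subset V$, index each trajectory that hits $K$ so that its first visit to
$K$ has index $0$. The trajectories entering at $y\in K$ have total mass
\begin{align}
\label{eq:entrance}
\beta_yh_\infty(y)^2\,Q^\infty_{y,\beta}\big(w(k)\notin K\text{ for all }k\ge1\big).
\end{align}
Given the entrance point $y$, the forward part $(\hat w(k))_{k\ge0}$ has law
$Q^\infty_{y,\beta}$. The backward part, which will play no role, is an
independent $h_\infty$-process from $y$ conditioned not to return to $K$.

Let $\Q_{o,\beta}$ be the law of the pair $\omega$ formed by an initial path
$\omega_{\mathrm s}$ with law $Q^\infty_{o,\beta}$ and an independent
interlacement. The random interlacement for VRJP has the law
$\PP_o=\int\Q_{o,\beta}\,\rho_o(d\beta)$.

\subsection{Approximation of random interlacements by VRJP}
\label{sec:approx}

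Let $K\subset V$ be finite with $o\in K$, and put
$\tilde K=K\cup\{\delta\}$. From now on, whenever $K$ is involved, $n$ is so
large that $K\subseteq V_n$. It is useful to form the $K^+$-reduction of
\cite{MRT} in two steps.

\paragraph{The list of visits.}
For a path $\hat w$ on $G_n$, $n\in\N$, delete all entries whose vertex is
not in $\tilde K$. Then replace each maximal block of entries at $\delta$ by
the single entry $(\delta,0)$.

For an interlacement $\omega$, write down the visits of $\omega_{\mathrm s}$
to $K$ with their holding times. Then go through the trajectories that hit
$K$ in the order of their labels. For each of them, append $(\delta,0)$
followed by its visits to $K$ with their holding times.

In both cases we obtain a \emph{list of visits}
$\xi=(X_j,T_j)_{j\in\N_0}$ with $X_j\in\tilde K$.

\paragraph{The $K^+$-reduction.}
Replace each maximal block of consecutive entries of $\xi$ having the same
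vertex by one entry, whose time is the sum of the times in the block. The
resulting sequence, again indexed by $\N_0$, is the $K^+$-reduction. It is
denoted by $\hat w^K$ and $\omega^K$, respectively.

\begin{theorem}[Main result]
\label{thm}
Under Assumption~\ref{ass}, for every finite $K\subset V$ with $o\in K$ and
every $J\in\N$,
\begin{align}
\dtv\Big(\cL_{P^n_o}\big(\hat w^K|_{[0,J]}\big),\,
\cL_{\PP_o}\big(\omega^K|_{[0,J]}\big)\Big)\longrightarrow0
\quad\text{as }n\to\infty.
\end{align}
\end{theorem}

Here $\dtv$ is the total variation distance. In particular the laws converge
weakly, which is \cite[Theorem 1.4]{MRT}.

\paragraph{Comparison with the proof in \cite{MRT}.}
That proof imports from \cite{SZ} the martingale property of $\psi_n$ and,
by way of an auxiliary gamma variable, the uniform integrability of $h_n$.
It then writes return and escape probabilities on $G_n$ as conditional
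expectations of quantities on $G$, and passes to the limit while both the
integrand and the $\sigma$-field vary. Finally it obtains vague convergence
from the jump rates of the reduced processes. We depart from it in three
places.
\begin{enumerate}
\item Return probabilities converge by monotone convergence in each fixed
environment, and escape probabilities are their complements. Positivity of
$h_\infty$ is read off from \eqref{eq:h}. This removes the uniform
integrability, the gamma variable, and the conditional expectation formulas.
\item Repeated visits are merged only at the very end. Before merging, the
laws of the holding times do not depend on $n$, so only a finite stochastic
matrix has to converge.
\item The martingale property and the mixture representations all follow from
one identity, Lemma~\ref{le:laplace}. Neither the explicit mixing density nor
the supersymmetric sigma model enters.
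\end{enumerate}

\paragraph{Related work.}
The measure $\rho_o$, the martingale $h_n$, and the time reversal at $\delta$
are taken from \cite{MRT}. For a fixed network, the approximation of
interlacements by excursions from a wired vertex is due to Sznitman and
Hutchcroft; see \cite[Proposition 3.3]{Hu}. The path density in
Lemma~\ref{le:density} is known; see \cite[formula (2)]{Ze}. For
$\lambda_\delta=0$, the identity in Lemma~\ref{le:laplace} appears in
\cite{DMR17}, and the martingale $\psi_n$ was found by Sabot and Zeng
\cite{SZ}. Our derivation of that identity is close to the work of Gerard
\cite{Ge}, who showed that the total jump rates have the same law in every
mixture representation of VRJP. Increasing sums over paths are used in
\cite{SZ} to define a Green function, and sums like those in
Lemma~\ref{le:conv} give the effective weights of restricted VRJP on finite
graphs in \cite{DMR24}.

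\paragraph{How this article is organized.}
Section~\ref{sec:env} derives Proposition~\ref{prop} from Fact~\ref{fact}.
Section~\ref{sec:main} proves Theorem~\ref{thm}, first in a fixed regular
environment and then by averaging.

\section{Construction of the random environment}
\label{sec:env}

\subsection{Path densities and a Laplace transform}

Let $n\le\infty$. Consider a path $\pi=(\pi_0,\dots,\pi_m)$ in $G_n$ and
holding times $l(0),\dots,l(m-1)>0$, and put
\begin{align*}
C(\pi)=\prod_{k<m}\tfrac12C^{(n)}_{\pi_k\pi_{k+1}},\qquad
\lambda_x=\sum_{k<m:\,\pi_k=x}l(k),\qquad \theta_x=\sqrt{1+\lambda_x}.
\end{align*}
By the \emph{path density} of a process started at $\pi_0$ we mean the
Lebesgue density of its first $m$ holding times on the event that its first
$m$ jumps follow $\pi$. It is the product of the rates of the $m$ jumps,
times the exponential of minus the time integral of the total jump rate. For
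an $f$-process with total jump rates $b=(b_x)$, it therefore equals
\begin{align}
\label{eq:quenched}
C(\pi)\,\frac{f(\pi_m)}{f(\pi_0)}\,e^{-\sk{\lambda,b}}.
\end{align}

\begin{lemma}
\label{le:density}
The path density of VRJP on $G_n$ is $C(\pi)\,\theta_{\pi_m}\Lambda_n(\lambda)$.
\end{lemma}

\begin{proof}
Let $\lambda_x(t)$ be the time spent at $x$ up to time $t$, in the
exchangeable time scale. Then $L_x=\theta_x(t):=\sqrt{1+\lambda_x(t)}$. While
the process is at $x$, we have $dt=2\theta_x\,ds$, so it jumps to $y$ at rate
$\frac12C^{(n)}_{xy}\theta_y/\theta_x$. The sum of these rates over $y$ is
the $t$-derivative of $\sum_{\{v,z\}}C^{(n)}_{vz}(\theta_v\theta_z-1)$. This
accounts for the exponential in \eqref{eq:Lambda}. Next, consider the product
of $1/\theta_v$ over all vertices $v$ other than the current position. It
starts at $1$, is constant between jumps, and is multiplied by
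$\theta_y/\theta_x$ at a jump from $x$ to $y$. So the $m$ jump rates multiply
to $C(\pi)\,\theta_{\pi_m}\prod_v\theta_v^{-1}$.
\end{proof}

Wiring does not affect $\Lambda$ on $V_n$. Indeed, if $\lambda$ is supported
in $V_n$, then $\theta=1$ at $\delta$ and on $V\setminus V_n$, whence
\begin{align}
\label{eq:wiring}
\Lambda_n(\lambda)=\Lambda_\infty(\lambda).
\end{align}

\begin{lemma}
\label{le:laplace}
Let $n\in\N$. For $\rho_\infty$-almost every $\beta$, the system
\eqref{eq:psi} has exactly one solution, and this solution is positive. For
all $z\in\tilde V_n$ and $\lambda\in[0,\infty)^{\tilde V_n}$,
\begin{align}
\label{eq:key}
\int\psi_n(z)\,e^{-\sk{\lambda,\beta}}\,d\rho_\infty=\theta_z\Lambda_n(\lambda),
\end{align}
where $\sk{\lambda,\beta}$ includes the term $\lambda_\delta\beta_\delta$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact} on $G_n$ with starting vertex $\delta$. Normalize
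$f(\delta)=1$, and let $b_x=\frac12\sum_yC^{(n)}_{xy}f(y)/f(x)$,
$x\in\tilde V_n$, be the total jump rates. Choose a path from $\delta$ to $z$
that leaves every vertex of $G_n$ at least once. By Lemma~\ref{le:density}
and \eqref{eq:quenched},
\begin{align}
\label{eq:key-f}
E\big[f(z)e^{-\sk{\lambda,b}}\big]=\theta_z\Lambda_n(\lambda)
\end{align}
for almost all holding times along this path, hence for a dense set of
$\lambda\in(0,\infty)^{\tilde V_n}$. Every $\lambda\ge0$ is a decreasing
limit of points of this set, so monotone convergence gives \eqref{eq:key-f}
for all $\lambda\ge0$.

Taking $z=\delta$ and $\lambda_\delta=0$, and using \eqref{eq:wiring}, we see
that $b|_{V_n}$ has the law of $\beta|_{V_n}$ under $\rho_\infty$. By the
definition of $b$, the positive function $f$ solves \eqref{eq:psi} with $b$
in place of $\beta$. If $g$ is another solution, then $g/f$ is harmonic on
$V_n$ for the $f$-process and equals $1$ at $\delta$, so $g=f$ by the maximum
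principle. This proves the first claim. Since $b_\delta$ is given by the
formula that defines $\beta_\delta$, it also shows that $(f,b)$ has the law
of $(\psi_n,\beta|_{\tilde V_n})$. Thus \eqref{eq:key-f} is \eqref{eq:key}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

(a) Let $x\in V_n$, and let $\lambda$ be supported in $V_n$. By
\eqref{eq:key} and \eqref{eq:wiring}, the integral of
$e^{-\sk{\lambda,\beta}}$ equals $\theta_x\Lambda_\infty(\lambda)$ under both
$\psi_n(x)\,d\rho_\infty$ and $\psi_{n+1}(x)\,d\rho_\infty$. So these two
measures have mass one and agree on $\F_n$. For $x=o$, Kolmogorov's extension
theorem yields $\rho_o$.

\medskip\noindent
(b) On $\F_n$ we have $h_n(x)\,d\rho_o=\psi_n(x)\,d\rho_\infty$. The
consistency just proved thus says that $h_n(x)$, from the first $n$ with
$x\in V_n$ on, is a positive $\rho_o$-martingale. Hence it converges a.s.\ to
some $h_\infty(x)\in[0,\infty)$. Once $V_n$ contains $x$ and its neighbors,
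\eqref{eq:psi} gives $2\beta_xh_n(x)=\sum_{y\in V}C_{xy}h_n(y)$, and
\eqref{eq:h} follows. By \eqref{eq:h}, if $h_\infty$ vanishes at a vertex, it
vanishes at all neighbors of that vertex. Since $G$ is connected and
$h_\infty(o)=1$, it vanishes nowhere.

\medskip\noindent
(c) Let $n\in\N$, and let $\pi$ be a path in $G_n$ from $o$ to $z$. By
\eqref{eq:quenched} and \eqref{eq:key}, the mixture
$\int Q^n_{o,\beta}\,\rho_o(d\beta)$ has the path density
\begin{align}
\label{eq:mix}
C(\pi)\int h_n(z)e^{-\sk{\lambda,\beta}}\,d\rho_o
=C(\pi)\int\psi_n(z)e^{-\sk{\lambda,\beta}}\,d\rho_\infty
=C(\pi)\,\theta_z\Lambda_n(\lambda).
\end{align}
By Lemma~\ref{le:density}, this mixture is $P^n_o$. A path in $G$ lies in
$V_n$ for all large $n$. Letting $n\to\infty$ in \eqref{eq:mix}, Fatou's
lemma and \eqref{eq:wiring} show that the path densities of
$\int Q^\infty_{o,\beta}\,\rho_o(d\beta)$ are at most those of $P_o$. For
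each number $m$ of jumps, both are densities of probability measures. They
therefore agree almost everywhere, which proves (c) for $n=\infty$.\qed

\section{Proof of the main result}
\label{sec:main}

Fix a regular $\beta$. Write $\Q^n=Q^n_{o,\beta}$ for $n\in\N$ and
$\Q^\infty=\Q_{o,\beta}$.

\subsection{Transition probabilities of the list of visits}

For $n\le\infty$ and $x,y\in K$, let $p_n(x,y)$ be the
$Q^n_{x,\beta}$-probability that the first index $k\ge1$ with
$w(k)\in\tilde K$ exists and satisfies $w(k)=y$. Here $y=x$ is allowed. We
extend $p_n$ to a stochastic matrix on $\tilde K$ by $p_n(\delta,\delta)=0$
and
\begin{align}
\label{eq:p-delta}
p_n(x,\delta)=1-\sum_{y\in K}p_n(x,y),\qquad
p_n(\delta,y)=\frac{\beta_yh_n(y)^2p_n(y,\delta)}{c_n},
\end{align}
where $c_n=\sum_{x\in K}\beta_xh_n(x)^2p_n(x,\delta)$. For finite $n$, the
number $p_n(x,\delta)$ is the probability of reaching $\delta$ before
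returning to $K$, and $c_n>0$ because $G_n$ is connected. For $n=\infty$, it
is the probability of never returning to $K$, and $c_\infty>0$ by transience.

\begin{lemma}
\label{le:chain}
Let $n\le\infty$. Under $\Q^n$, the sequence $X=(X_j)_{j\in\N_0}$ is a Markov
chain started at $o$ with transition matrix $p_n$. Given $X$, the times $T_j$
with $X_j\in K$ are independent and exponential with parameters
$\beta_{X_j}$.
\end{lemma}

\begin{proof}
The second claim holds because, given all positions and labels, the holding
times are independent and exponential with parameter $\beta_x$ at $x$.

Let $n$ be finite. Then $X$ is the jump chain observed at successive stopping
times: from a vertex of $K$ we wait for the next visit to $\tilde K$, and
from $\delta$ we wait for the next visit to $K$. By the strong Markov
property, $X$ is a Markov chain, and it leaves $x\in K$ according to
$p_n(x,\cdot)$. Let $r(y)$ be the probability that one excursion from
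$\delta$ hits $K$ and does so first at $y$. The jump chain is reversible with
respect to $\beta_xh_n(x)^2$, $x\in\tilde V_n$. Reversing the paths from
$\delta$ to $y$ that have no interior vertex in $\tilde K$ gives
\begin{align}
\label{eq:reversal}
\beta_\delta h_n(\delta)^2\,r(y)=\beta_yh_n(y)^2\,p_n(y,\delta).
\end{align}
The excursions from $\delta$ are i.i.d., so $X$ moves from $\delta$ to $y$
with probability $r(y)/\sum_{x\in K}r(x)=p_n(\delta,y)$.

Let $n=\infty$. By the strong Markov property, the visits of an
$h_\infty$-process to $K$, followed by $\delta$, form a $p_\infty$-chain run
until it hits $\delta$. The forward parts of the trajectories hitting $K$,
ordered by their labels, are i.i.d.\ $h_\infty$-processes, independent of
$\omega_{\mathrm s}$. By \eqref{eq:entrance}, their starting points have law
$p_\infty(\delta,\cdot)$. So the concatenation $X$ is a $p_\infty$-chain.
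\end{proof}

\subsection{Convergence of transition probabilities}

\begin{lemma}
\label{le:conv}
As $n\to\infty$, we have $p_n\to p_\infty$ and $c_n\to c_\infty$.
\end{lemma}

\begin{proof}
Let $x,y\in K$, and let $\Pi_n$ be the set of paths
$\pi=(\pi_0,\dots,\pi_m)$, $m\ge1$, from $x$ to $y$ whose interior vertices
lie in $V_n\setminus K$. Along such a path, the ratios of $h_n$ in the jump
probabilities telescope. Hence, for all $n\le\infty$,
\begin{align}
\label{eq:pathsum}
p_n(x,y)=\frac{h_n(y)}{h_n(x)}\sum_{\pi\in\Pi_n}\;
\prod_{k<m}\frac{C_{\pi_k\pi_{k+1}}}{2\beta_{\pi_k}}.
\end{align}
The summands do not depend on $n$, and $\Pi_n\uparrow\Pi_\infty$. So the sum
increases to its value for $n=\infty$, while the prefactor tends to
$h_\infty(y)/h_\infty(x)\in(0,\infty)$. Thus $p_n(x,y)\to p_\infty(x,y)$. The
remaining claims follow from \eqref{eq:p-delta}, since $K$ is finite and
$c_\infty>0$.
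\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Let $d_n(\beta)$ be the total variation distance between the laws of the
entries $0,\dots,J$ of the $K^+$-reduction under $\Q^n$ and under
$\Q^\infty$.

Fix $N\in\N$. By Lemma~\ref{le:chain}, the laws of $\xi|_{[0,N]}$ under
$\Q^n$ and $\Q^\infty$ differ only in the probabilities
$\prod_{j<N}p_n(x_j,x_{j+1})$ of the finitely many vertex sequences
$(x_0=o,x_1,\dots,x_N)$. By Lemma~\ref{le:conv}, the two lists can be coupled
so that they agree on $[0,N]$ with probability tending to one.

Let $A_N$ be the event that $X_j\ne X_{j+1}$ for at least $J+1$ indices
$j<N$. On $A_N$, the entries $0,\dots,J$ of the reduction are determined by
$\xi|_{[0,N]}$. Consequently,
\begin{align}
\limsup_{n\to\infty}d_n(\beta)\le\Q^\infty(A_N^c).
\end{align}
The right-hand side tends to zero as $N\to\infty$, because $\delta$ occurs in
$X$ infinitely often and never twice in a row. So $d_n(\beta)\to0$ for every
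regular $\beta$.

By Proposition~\ref{prop}(c) and the definition of $\PP_o$, the distance in
the theorem is at most $\int d_n\,d\rho_o$. This integral tends to zero by
bounded convergence.\qed

\paragraph{Remark.}
The same proof covers the modified reductions of \cite[Theorem 3.9]{MRT}, in
which the entries at $\delta$ also carry a time. On $G_n$, this time is
$h_n(\delta)^{-2}$ times the total holding time in the block at $\delta$. The
total is a geometric sum of exponential variables. It is therefore
exponential with parameter $\beta_\delta\sum_yr(y)$, and it is independent of
the next vertex. By \eqref{eq:reversal}, the rescaled time has parameter
$c_n$. For the interlacement, the time is the gap between successive labels
of trajectories hitting $K$, which is exponential with parameter $c_\infty$.
In both cases the times are independent given $X$. Since $c_n\to c_\infty>0$,
these exponential laws converge in total variation, and the coupling above
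applies.

\end{document}
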